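\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\height}{ht}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[A short proof for the dimensions of a ring and its power series ring]
  {The dimensions of a ring and its power series ring:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13F25; Secondary 13C15, 13E05}
\keywords{Krull dimension, formal power series ring, local domain, generic fibre}

\begin{document}

\begin{abstract}
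Outside the Noetherian case, the dimension of a commutative ring $R$ says
little about that of $R[[x]]$. In 1973, Arnold showed that the latter is often
infinite, and in 2009, Kang and Park showed that it can be finite and larger
than $2\dim R+1$. In 2026, Tran, Vo, and Nguyen proved that the finite values
of $(\dim R,\dim R[[x]])$ are $(0,1)$ and the pairs $(n,m)$ with $1\le n<m$.
We give a short proof of their theorem. It uses a class of rings that is
defined by one sequence of denominators and is closed under adjoining a power
series variable, so that a single formula computes both dimensions.
We also observe that every such pair comes from a local domain.
\end{abstract}

\maketitle

\section{Background, earlier work, and the main theorem}
\label{sec:introduction}

All rings are commutative with $1\ne0$, and $\dim$ denotes Krull dimension.
For an ideal $I$ of $R$, let $I[[x]]$ be the ideal of those series in $R[[x]]$
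whose coefficients all lie in $I$. It is prime when $I$ is. A prime chain
$\p_0\subsetneq\cdots\subsetneq\p_n$ of $R$ therefore gives the prime chain
$\p_0[[x]]\subsetneq\cdots\subsetneq\p_n[[x]]\subsetneq\p_n[[x]]+(x)$, and so
\begin{equation}\label{eq:lower}
 \dim R[[x]]\ge\dim R+1.
\end{equation}
If $R$ is Noetherian, then so is $R[[x]]$, and \eqref{eq:lower} is an equality
\cite[Theorems~3.3 and~15.4]{Matsumura1986}.

A ring $R$ is called \emph{SFT} if every ideal $I$ contains a finitely
generated ideal $J$ such that, for some $e\ge1$, the $e$th powers of all
elements of $I$ lie in $J$. By Arnold \cite[Theorem~1]{Arnold1973}, $R[[x]]$
has infinite dimension unless $R$ is SFT. By Condo, Coykendall, and Dobbs
\cite[Corollary~2.2]{CCD1996}, $\dim R[[x]]=1$ if $R$ is SFT of dimension zero.
Together these give
\begin{equation}\label{eq:zero}
 \dim R=0\ \text{ and }\ \dim R[[x]]<\infty
 \quad\Longrightarrow\quad\dim R[[x]]=1.
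\end{equation}

In positive dimension there is much more freedom. Coykendall
\cite{Coykendall2002} found an SFT domain $R$ with $\dim R=1$ and
$\dim R[[x]]=\infty$. Kang and Park \cite{KangPark2009} found rings with
$2\dim R+1<\dim R[[x]]<\infty$. Tran, Vo, and Nguyen
\cite[Theorems~1.1 and~1.2]{TVN2026} then determined all the finite
possibilities, by proving the following two theorems.

\begin{theorem}\label{thm:classification}
A pair $(n,m)$ of nonnegative integers equals $(\dim R,\dim R[[x]])$ for some
ring $R$ if and only if $(n,m)=(0,1)$ or $1\le n<m$.
\end{theorem}

The difficulty lies in the case $n=1$.

\begin{theorem}\label{thm:local}
Each integer $m\ge2$ is the dimension of $T[[x]]$ for some local domain $T$ of
dimension one.
\end{theorem}

The proof in \cite{TVN2026} is the only one we know, and we keep its outline.
The ring $T$ consists of series in a variable $c$ whose coefficients are
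rational functions of restricted growth. An auxiliary Noetherian ring bounds
$\dim T[[x]]$ from above, and the substitution of algebraically independent
series bounds it from below. These ideas are due to the authors of
\cite{TVN2026}, but none of their results is used. Our ring $T$ is different
from theirs, and the simplification has three sources.

First, we restrict only the denominators of the coefficients, whereas
\cite{TVN2026} also restricts the degrees of the numerators. Each term of our
filtration is then a cyclic module, and the bounded division lemma
\cite[Lemma~3.1]{TVN2026} is replaced by clearing one denominator. Second, each
denominator is a multiple of the square of the previous one. The inclusion
$E_nE_n\subseteq E_{n+1}$ then takes the place of the weight function and all
of its estimates. Third, $T$ and $T[[x]]$ are instances of the same
construction, so $T$ needs no separate analysis.

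Noetherian rings of series with growth conditions were studied earlier by Wan
\cite{Wan1995} and by Kang and Toan \cite{KangToan2015}. Our proof of
Noetherianity adapts Kaplansky's argument for $R[[x]]$
\cite[Theorem~70]{Kaplansky1974}. A relation like the one in
Lemma~\ref{lem:square} occurs for a graded ring in an example of Ikeda
\cite{Ikeda2026}. Lemma~\ref{lem:fibre} is a variant of Matsumura's computation
of generic formal fibres \cite{Matsumura1988}.

Sections~\ref{sec:filtration}--\ref{sec:dimension} prove
Theorem~\ref{thm:local} from textbook facts on Noetherian rings.
Section~\ref{sec:classification} derives Theorem~\ref{thm:classification}. It
ends with a supplement, not needed for either theorem, in which local domains
replace the direct products used in \cite{TVN2026}.

\section{The denominator filtration and the basic construction}
\label{sec:filtration}

Let $k=\mathbb Q$, let $r\ge1$, and let $S=k[u_1,\ldots,u_r]$ be a polynomial
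ring, with fraction field $K$. List the countable set
$\Sigma=S\setminus\{0\}$ as $t_1,t_2,\ldots$, and put
\[
 s_1=1,\qquad s_{n+1}=t_ns_n^2\quad(n\ge1).
\]

Let $\Lambda$ be any Noetherian domain containing $S$, and let $D$ be any
subring of $\Lambda$. The two cases we need are $(D,\Lambda)=(k,S)$ and
$(D,\Lambda)=(k[[x]],S[[x]])$. Put
\[
 B=\Sigma^{-1}\Lambda,\qquad E_n=s_n^{-1}\Lambda\subseteq B\quad(n\ge1).
\]
The ring $B$ is a Noetherian domain. Since $s_n^2$ and $t_n$ divide $s_{n+1}$,
\begin{equation}\label{eq:filtration}
 \Lambda=E_1\subseteq E_2\subseteq\cdots,\qquad
 E_nE_n\subseteq E_{n+1},\qquad \bigcup_{n\ge1}E_n=B.
\end{equation}
Inside $B[[c]]$, define
\[
 M=\Bigl\{\sum_{n\ge1}a_nc^n:a_n\in E_n\Bigr\},\qquad
 A=A(D,\Lambda)=D+M.
\]

\begin{lemma}\label{lem:square}
We have $c\in M$ and $M^2\subseteq cM\subseteq M$. Hence $A$ is a subring of
$B[[c]]$, the set $M$ is an ideal of $A$ with $A/M\cong D$, and a prime of $A$
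contains $c$ if and only if it contains $M$.
\end{lemma}

\begin{proof}
For $1\le i\le j$ we have $E_iE_j\subseteq E_{i+j-1}$. Indeed, $E_1E_j=E_j$,
and for $i\ge2$ we have $E_iE_j\subseteq E_{j+1}\subseteq E_{i+j-1}$. So in a
product of two elements of $M$, the coefficient of $c^{n+1}$ lies in $E_n$ for
all $n\ge1$. This says that $M^2\subseteq cM$. Also $c\in M$ and
$cM\subseteq M$, because $1\in E_1$ and $E_n\subseteq E_{n+1}$. The remaining
assertions follow, as $DM\subseteq M$ and $D\cap M=0$.
\end{proof}

\section{Division in an auxiliary Noetherian ring}
\label{sec:division}

Write $[f]_n$ for the coefficient of $c^n$ in $f\in B[[c]]$. Inside
$B[[c]][1/c]$, form the ring
\[
 H=A[1/c]\cap B[[c]].
\]
Then $H[1/c]=A[1/c]$. A series $f\in B[[c]]$ belongs to $H$ exactly when
$c^df\in A$ for some $d\ge1$, that is, when
\begin{equation}\label{eq:H}
 [f]_n\in E_{n+d}\qquad\text{for all }n\ge0.
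\end{equation}
This condition persists when $d$ is increased. By \eqref{eq:filtration} we have
$B\subseteq H$. The map $f\mapsto[f]_0$ thus sends $H$ onto $B$, and its kernel
is $cH$ by the definition of $H$. So $H/cH\cong B$.

\begin{lemma}[Division]\label{lem:division}
Let $I$ be an ideal of $H$ with $I\cap cH=cI$, and let $J=\{[f]_0:f\in I\}$ be
its image in $B$. If the constant terms of $f_1,\ldots,f_\ell\in I$ generate the
ideal $J\cap\Lambda$ of $\Lambda$, then $f_1,\ldots,f_\ell$ generate $I$.
\end{lemma}

\begin{proof}
Let $g\in I$, and choose one $d$ for which $g,f_1,\ldots,f_\ell$ all satisfy
\eqref{eq:H}. We choose elements $a_{i,j}\in E_{j+d+1}$ recursively so that,
for every $n\ge0$,
\begin{equation}\label{eq:remainder}
 g-\sum_{i=1}^{\ell}\sum_{j<n}a_{i,j}c^jf_i\in c^nI.
\end{equation}
For $n=0$ this says that $g\in I$. Suppose that it holds for $n$, and write the
left side as $c^nh$ with $h\in I$. Then
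\[
 [h]_0=[g]_n-\sum_{i=1}^{\ell}\sum_{j<n}a_{i,j}[f_i]_{n-j}.
\]
Each of $[g]_n$, $a_{i,j}$, and $[f_i]_{n-j}$ here lies in $E_{n+d}$, so
$[h]_0\in E_{n+d+1}$ by \eqref{eq:filtration}. Thus
$s_{n+d+1}[h]_0\in J\cap\Lambda$, and we can write
$[h]_0=\sum_ia_{i,n}[f_i]_0$ with $a_{i,n}\in E_{n+d+1}$. Now
$h-\sum_ia_{i,n}f_i\in I\cap cH=cI$, which gives \eqref{eq:remainder} for
$n+1$.

The series $a_i=\sum_{j\ge0}a_{i,j}c^j$ satisfy \eqref{eq:H} with $d+1$ in
place of $d$, so they lie in $H$. By \eqref{eq:remainder}, $g=\sum_ia_if_i$.
\end{proof}

\begin{proposition}\label{prop:noetherian}
The ring $H$ is Noetherian, and $\dim A[1/c]\le\dim B$.
\end{proposition}

\begin{proof}
Let $I$ be a prime of $H$. If $c\in I$, then $I$ is finitely generated because
$H/cH\cong B$ is Noetherian. If $c\notin I$, then $I\cap cH=cI$, and $I$ is
finitely generated by Lemma~\ref{lem:division} because $\Lambda$ is Noetherian.
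A ring whose primes are finitely generated is Noetherian, by Cohen's theorem
\cite[Theorem~3.4]{Matsumura1986}.

For $h\in H$, Lemma~\ref{lem:division} with $I=H$ and $f_1=1+ch$ shows that
$1+ch$ is a unit. So every maximal ideal $\n$ of $H$ contains $c$, and Krull's
height theorem \cite[Theorem~13.6]{Matsumura1986} gives
\[
 \height\n\le\height(\n/cH)+1\le\dim B+1.
\]
A chain of primes of $H$ not containing $c$ can be lengthened by a maximal
ideal, so its length is at most $\dim B$. Since $A[1/c]=H[1/c]$, this proves
the inequality.
\end{proof}

\section{The dimension formula and the power series ring}
\label{sec:dimension}

\begin{proposition}\label{prop:formula}
Suppose that $\dim D$ and $h=\dim B$ are finite, and that $B$ has a prime chain
$\q_0\subsetneq\cdots\subsetneq\q_h$ with $\q_h\cap D=0$. Then
\[
 \dim A(D,\Lambda)=\dim B+\dim D+1.
\]
\end{proposition}

\begin{proof}
A prime chain of $A$ has at most $h+1$ members not containing $c$, by
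Proposition~\ref{prop:noetherian}, and at most $\dim D+1$ members containing
$c$, by Lemma~\ref{lem:square}. Hence $\dim A\le h+\dim D+1$.

For the reverse inequality, consider the primes $Q_j=A\cap\q_j[[c]]$ of $A$.
If $b\in\q_j\setminus\q_{j-1}$, then $bc^n\in Q_j\setminus Q_{j-1}$ for any $n$
with $b\in E_n$. The constant term of an element of $Q_h$ lies in
$\q_h\cap D=0$, so $Q_h\subseteq M$. As $c\notin Q_h$, we obtain the prime
chain
\[
 Q_0\subsetneq\cdots\subsetneq Q_h\subsetneq M.
\]
Since $A/M$ is the domain $D$, this chain continues for $\dim D$ more steps.
\end{proof}

\begin{lemma}\label{lem:fibre}
The ring $B=\Sigma^{-1}S[[x]]$ has dimension $r$, and it has a prime chain
$\q_0\subsetneq\cdots\subsetneq\q_r$ with $\q_r\cap k[[x]]=0$.
\end{lemma}

\begin{proof}
Every maximal ideal of $S[[x]]$ contains $x$. It therefore contracts to a
maximal ideal of $S$, which is nonzero as $r\ge1$, and so it meets $\Sigma$.
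Hence $\dim B\le\dim S[[x]]-1=r$.

Since $k$ is countable and $k[[x]]$ is not, there are $y_1,\ldots,y_r\in k[[x]]$
that are algebraically independent over $k$. For $0\le j\le r$, let $\p_j$ be
the kernel of the ring endomorphism
\[
 \varphi_j\colon\ \sum_{i\ge0}a_i(u_1,\ldots,u_r)x^i\ \longmapsto\
 \sum_{i\ge0}a_i(y_1,\ldots,y_j,u_{j+1},\ldots,u_r)x^i
\]
of the domain $S[[x]]$. For $j\ge1$ we have
$\varphi_j\circ\varphi_{j-1}=\varphi_j$ and
$u_j-y_j\in\p_j\setminus\p_{j-1}$, so $\p_0\subsetneq\cdots\subsetneq\p_r$ is a
prime chain. The map $\varphi_r$ is injective on $S$, by the choice of the
$y_i$, and is the identity on $k[[x]]$. Thus $\p_r\cap\Sigma=\emptyset$ and
$\p_r\cap k[[x]]=0$, and we may take $\q_j=\p_jB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The ring $k[[c]]$ settles $m=2$. For $m\ge3$, take $r=m-2$ and
\[
 T=A(k,S)=\Bigl\{a_0+\sum_{n\ge1}\frac{a_n}{s_n}\,c^n:
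        a_0\in k,\ a_n\in S\Bigr\}.
\]
In this case $B=K$ is a field, so $\dim T=1$ by
Proposition~\ref{prop:formula}. The domain $T$ is local: $M$ is its only prime
containing $c$, and $(0)$ is its only other prime by
Proposition~\ref{prop:noetherian}.

As subrings of $K[[c,x]]$,
\[
 T[[x]]=A(k[[x]],S[[x]]),
\]
since both consist of the series $\sum_{n,i\ge0}a_{n,i}c^nx^i$ with
$a_{0,i}\in k$ and with $a_{n,i}\in s_n^{-1}S$ for $n\ge1$.
Proposition~\ref{prop:formula} and Lemma~\ref{lem:fibre} now give
$\dim T[[x]]=r+\dim k[[x]]+1=m$.
\end{proof}

\section{The classification of the finite pairs}
\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The condition is necessary by \eqref{eq:lower} and \eqref{eq:zero}. Any field
gives the pair $(0,1)$. For $1\le n<m$, take $T$ from Theorem~\ref{thm:local}
and, as in \cite{TVN2026}, let $R=T\times k[z_1,\ldots,z_n]$. Forming power
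series commutes with finite products, and the dimension of such a product is
the largest dimension of a factor. So $\dim R=\max\{1,n\}=n$ and
$\dim R[[x]]=\max\{m,n+1\}=m$.
\end{proof}

The product can be avoided by a routine use of the classical $D+M$
construction.

\begin{corollary}\label{cor:domains}
Every pair in Theorem~\ref{thm:classification} equals $(\dim R,\dim R[[x]])$
for some local domain $R$.
\end{corollary}

\begin{proof}
Fields and Theorem~\ref{thm:local} cover $n\le1$. It therefore suffices to pass
from a local domain $D$ with finite pair $(n,m)$ to one with pair $(n+1,m+1)$.
Let $L$ be the fraction field of $D$, and put $R=D+cL[[c]]$. Then
$R[1/c]=L((c))$ is a field, $\sqrt{cR}=cL[[c]]$, and $R/cL[[c]]\cong D$. So $R$
is a local domain of dimension $n+1$.

Put $C=R[[x]]=D[[x]]+N$, where $N=cL[[c,x]]$. Since
$N^2\subseteq cC\subseteq N$, the primes of $C$ containing $c$ correspond to
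those of $C/N\cong D[[x]]$. As $N\ne0$, we get $\dim C\ge m+1$.

Conversely, consider a prime chain of $C$ starting at $(0)$. If all its nonzero
members contain $c$, its length is at most $m+1$. Otherwise exactly one nonzero
member $Q$ omits $c$, because $C[1/c]=L[[c,x]][1/c]$ has dimension one. Write a
nonzero element of $Q$ as $c^e\varepsilon\,(x^a+ch)$, with $e,a\ge0$, with
$\varepsilon$ a unit of $L[[x]]$, and with $h\in L[[c,x]]$. As
$c^e\varepsilon$ is a unit of $C[1/c]$ and $x^a+ch\in C$, we have
$x^a+ch\in Q$. Every member above $Q$ contains $N$, and hence contains $x$.
Since $C/(N+xC)\cong D$, there are at most $n+1$ such members. The length of
the chain is then at most $n+2$, and $n+2\le m+1$ by \eqref{eq:lower}.
\end{proof}

\end{document}
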